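\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[square,numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Approximate Modularity without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set function that satisfies the modularity equation up to an additive error $\epsilon$ is within $O(\epsilon)$ of a linear function, however many items there are. This is a theorem of Kalton and Roberts [1983]. Feige, Feldman and Talgam-Cohen [2017] obtained the bound $12.65\epsilon$, using several families of expander graphs and a case analysis.

We give a short proof that needs neither, and that yields the bound $7.5\epsilon$. Its only ingredients are linear programming duality and the fact that keeping each edge of the infinite 3-regular tree with probability $1/2$ leaves only finite components. The same argument improves the constants for functions that approximately satisfy the equation only on disjoint sets.
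\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $U$ be a finite set of items. Among the set functions $f:2^U\to\mathbb{R}$, the easiest to represent and to optimize are the \emph{linear} ones, those of the form $f(S)=c_0+\sum_{i\in S}c_i$. They are exactly the solutions of the modularity equation $f(S)+f(T)=f(S\cup T)+f(S\cap T)$. When the values of $f$ come from measurements, one can only expect this equation to hold approximately, and the question arises whether $f$ must then be near an exact solution.

Applying the equation to one item at a time gives an error that grows with $|U|$. Kalton and Roberts~\cite{KR} discovered that this growth can be avoided altogether. Their proof, and all the later proofs that we know of, rely on sparse expander graphs whose existence is shown by a counting argument. The purpose of this paper is to show that a tree can do the job instead, with less work and a smaller constant.

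\subsection{Our results and techniques}

\paragraph{Kalton constants}
We use the terminology of~\cite{FFT}. A set function $f$ is
\begin{itemize}
\item \emph{$\epsilon$-modular} if $|f(S)+f(T)-f(S\cup T)-f(S\cap T)|\le\epsilon$ for all $S,T\subseteq U$;
\item \emph{weakly $\epsilon$-modular} if this holds whenever $S\cap T=\emptyset$;
\item \emph{$\Delta$-linear} if some linear $g$ is \emph{$\Delta$-close} to it, meaning that $|f(S)-g(S)|\le\Delta$ for all $S$.
\end{itemize}
The \emph{strong Kalton constant} $K_s$ is the least $K$ for which $\epsilon$-modularity implies $K\epsilon$-linearity over every finite $U$. The \emph{weak Kalton constant} $K_w$ is defined in the same way for weak $\epsilon$-modularity. The main theorem of Feige, Feldman and Talgam-Cohen~\cite[Theorem~1.1]{FFT} states that $K_s<12.65$. We prove it in the following stronger form.

\begin{theorem}[Strong Kalton constant]
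\label{thm:strong}
If $f$ is $\epsilon$-modular, then $f$ is $7.5\epsilon$-linear. In particular, $K_s\le 7.5$.
\end{theorem}

The entire proof consists of Sections~\ref{sec:prelim}, \ref{sub:lemmas} and~\ref{sub:strong}. A few more lines give the theorem of Kalton and Roberts under its original, weaker hypothesis. Call a linear function \emph{additive} if $c_0=0$.

\begin{theorem}[Weak Kalton constant]
\label{thm:weak}
If $f$ is weakly $\epsilon$-modular, then $f$ is $8.5\epsilon$-linear, so $K_w\le 8.5$. Moreover, $f-f(\emptyset)$ is $10\epsilon$-close to an additive function.
\end{theorem}

The best earlier constants that we know of for these two statements are $23.811$~\cite{FFT} and $18.70835$~\cite{HK}, respectively.

\paragraph{A tree in place of an expander}
The proof in~\cite{FFT} extracts from linear programming duality collections of sets with nearly extreme values. It then lowers the item frequencies by taking repeated intersections, and cuts up and recombines the sets along expanders. Reaching $12.65$ takes three expander families, two nested case distinctions and a numerical choice of thresholds.

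We keep the duality and the idea of cutting and recombining, and replace everything else by Lemma~\ref{lem:split}. It says that a random set that contains each item with probability at most $1/2$ splits into \emph{two} identically distributed pieces, of which \emph{three} copies can be made pairwise disjoint. The theorem follows by comparing these two facts.

\subsection{Additional Related Work}

Kalton and Roberts~\cite{KR} obtained the constant $44.5$ from the concentrators of Pippenger~\cite{Pip}, and Bondarenko, Prymak and Radchenko~\cite{BPR} lowered it to $38.8$ with sparser graphs. Chierichetti, Das, Dasgupta and Kumar~\cite{CDDK} characterized closest linear functions by a pair of distributions with equal marginals. This was used in~\cite{FFT} to produce collections in which every item has frequency $1/2$, and our Lemma~\ref{lem:duality} is a one-sided variant of that step. The recent bound of Ho and Kania~\cite{HK} also combines duality, intersections and three expander families. In the other direction, $K_s\ge1$ and $K_w\ge3/2$~\cite{FFT}, and the constant for additive approximation is at least~$3$~\cite{GGK}. We do not address lower bounds, nor the learning problem studied in~\cite{CDDK,FFT}.

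The tools behind Lemma~\ref{lem:split} are familiar in other contexts. The finiteness of the components is the classical extinction of a critical branching process (see~\cite{LP}), whose short proof we include. Assigning edges to distinct endpoints in a sparse random graph is the mechanism of cuckoo hashing~\cite{PR}. Using the symmetries of a regular tree in place of double counting is the idea of the mass-transport method~\cite{Hag,LP}. We have not found these tools applied to approximate modularity before.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and records the duality lemma. Section~\ref{sec:upper} proves Theorems~\ref{thm:strong} and~\ref{thm:weak}, and ends with a small modification that gives $K_s\le17/3$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Approximate Modularity and Linearity}

We write $\bar T$ for $U\setminus T$. Linear functions satisfy the modularity equation exactly, and complementation exchanges unions with intersections. This gives the following.

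\begin{observation}
\label{obs:closure}
If $f$ is (weakly) $\epsilon$-modular and $g$ is linear, then $g-f$ and $g+f$ are (weakly) $\epsilon$-modular. If $f$ is $\epsilon$-modular, then so is $T\mapsto f(\bar T)$.
\end{observation}

\subsection{Balanced Random Sets}

A \emph{random set} $S$ is a random variable with values in $2^U$. Its \emph{marginals} are the numbers $\Pr[i\in S]$ for $i\in U$; no independence between items is assumed. We call $S$ \emph{balanced} if all its marginals equal $1/2$, in which case $\bar S$ is balanced too.

\begin{lemma}[Duality]
\label{lem:duality}
For every set function $f$ there are a linear function $g\ge f$ and a balanced random set $S$ such that $g(S)=f(S)$ with probability~$1$.
\end{lemma}

\begin{proof}
Maximizing $\E f(S)$ over the distributions of balanced random sets is a linear program. It is bounded, and the uniform distribution is feasible. Its dual is to minimize $c_0+\frac12\sum_i c_i$ subject to $g(T):=c_0+\sum_{i\in T}c_i\ge f(T)$ for all $T\subseteq U$. Optimal solutions of the two programs satisfy
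$\E f(S)=c_0+\frac12\sum_i c_i=\E g(S)$.
Since $g\ge f$, this forces $g(S)=f(S)$ with probability~$1$.
\end{proof}

\section{Upper Bounds via Trees}
\label{sec:upper}

\subsection{Our Approach}

By Lemma~\ref{lem:duality}, it suffices to bound a nonnegative $\epsilon$-modular function that vanishes on a balanced random set. As in~\cite{KR}, we cut many sets into pieces and reassemble the pieces, by disjoint unions, into fewer sets. To do this, every item must send its occurrences in the original sets to distinct new sets.

An expander makes this possible for \emph{every} pattern of occurrences. That is more than is needed. If the original sets are sampled independently, then each item sees a \emph{random} pattern, and there are only finitely many items. We therefore put the original sets on the edges of an infinite 3-regular tree and assemble the new sets at its vertices. Each original set is cut into just two pieces, and each new set is made of three.

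\subsection{Main Lemmas}
\label{sub:lemmas}

\begin{lemma}[Splitting and recombination]
\label{lem:split}
Let $S$ be a random set with all marginals at most $1/2$. Then there are identically distributed random sets $A_0,A_1,A_2,A_3$, on a common probability space, such that:
\begin{enumerate}
\item $A_0$ and $A_1$ are disjoint, and $A_0\cup A_1$ is distributed as $S$;
\item $A_1,A_2,A_3$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the infinite tree in which every vertex has degree~$3$. Give each edge $e$ a copy $S_e$ of $S$ and each vertex a uniform label from $[0,1]$, all independently. For an item $i$, let $G_i$ be the subgraph formed by the edges $e$ with $i\in S_e$. Each edge belongs to $G_i$ independently, with probability $p=\Pr[i\in S]\le 1/2$.

We first show that almost surely all components of $G_i$ are finite. For adjacent vertices $u,v$, let $q$ be the probability that $G_i$ contains an infinite simple path beginning with $u,v$. By symmetry, $q$ does not depend on the pair. Such a path exists exactly when $uv\in G_i$ and, for one of the two neighbors $w\ne u$ of $v$, there is such a path beginning with $v,w$. The three events involved depend on disjoint sets of edges, so
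\begin{equation}
\label{eq:extinction}
q=p\bigl(1-(1-q)^2\bigr)\le q-\tfrac12q^2 .
\end{equation}
Thus $q=0$. There are countably many pairs $u,v$, and an infinite component would contain an infinite simple path by K\H{o}nig's lemma. Hence, almost surely, all components of all the graphs $G_i$ are finite, and all labels are distinct.

Root each component of $G_i$ at its vertex of smallest label, and direct its edges away from the root. Then \emph{at most one edge of $G_i$ enters each vertex}. For adjacent vertices $u,v$, define
\[
A_{u\to v}=\{\,i\in S_{uv} : \text{the edge $uv$ is directed from $u$ to $v$ in $G_i$}\,\}.
\]
The set $S_{uv}$ is the disjoint union of $A_{u\to v}$ and $A_{v\to u}$. If $u_1,u_2,u_3$ are the neighbors of $v$, then the sets $A_{u_j\to v}$ are pairwise disjoint, since no item enters $v$ twice. Finally, the construction is invariant under automorphisms of the tree, and these map any ordered pair of adjacent vertices to any other. So all the sets $A_{u\to v}$ have the same distribution. Take $A_0=A_{v\to u_1}$ and $A_j=A_{u_j\to v}$ for $j=1,2,3$.
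\end{proof}

\begin{lemma}[Value of the empty set]
\label{lem:empty}
Let $h\ge0$ be weakly $\epsilon$-modular, and let $S$ be a random set with all marginals at most $1/2$. Then $h(\emptyset)\le 3\,\E h(S)+7\epsilon$.
\end{lemma}

\begin{proof}
Take the sets of Lemma~\ref{lem:split}, and let $a$ be the common value of the expectations $\E h(A_j)$. Applying weak $\epsilon$-modularity once to $A_0,A_1$ and twice to $A_1,A_2,A_3$ gives
\begin{align}
2a&\le \E h(S)+h(\emptyset)+\epsilon, \label{eq:two}\\
3a&\ge \E h(A_1\cup A_2\cup A_3)+2h(\emptyset)-2\epsilon\ \ge\ 2h(\emptyset)-2\epsilon. \label{eq:three}
\end{align}
Therefore $4h(\emptyset)-4\epsilon\le 6a\le 3\,\E h(S)+3h(\emptyset)+3\epsilon$, which is the claim.
\end{proof}

\subsection{Bounding the Strong Kalton Constant $K_s$}
\label{sub:strong}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $g$ and $S$ from Lemma~\ref{lem:duality}, and let $h=g-f$. Then $h$ is nonnegative and $\epsilon$-modular, and $\E h(S)=0$. Lemma~\ref{lem:empty} gives $h(\emptyset)\le7\epsilon$. Applied to the function $T\mapsto h(\bar T)$ and the balanced set $\bar S$, it gives $h(U)\le7\epsilon$. So for every set $T$,
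\begin{equation}
\label{eq:range}
0\le h(T)\le h(T)+h(\bar T)\le h(\emptyset)+h(U)+\epsilon\le15\epsilon .
\end{equation}
The linear function $g-7.5\epsilon$ is therefore $7.5\epsilon$-close to $f$.
\end{proof}

This completes the proof of the main theorem. The remaining two subsections are extensions.

\subsection{Bounding the Weak Kalton Constant $K_w$}
\label{sub:weak}

Complementation does not preserve weak $\epsilon$-modularity, so here we bound $f$ from above and below at the same time.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Adding a constant to $f$, we may assume that $f(\emptyset)+f(U)=0$, so that $|f(T)+f(\bar T)|\le\epsilon$ for all $T$. Apply Lemma~\ref{lem:duality} to the function $T\mapsto\max\{f(T),-f(\bar T)\}$ to obtain $g$ and $S$, and define
\[
h_1(T)=g(T)-f(T),\qquad h_2(T)=g(\bar T)+f(T).
\]
Both functions are nonnegative and weakly $\epsilon$-modular, and $h_1+h_2$ is constant because $g$ is linear. With probability~$1$, one of $h_1(S)$ and $h_2(\bar S)$ is zero. They differ by $|f(S)+f(\bar S)|\le\epsilon$, so $\E h_1(S)+\E h_2(\bar S)\le\epsilon$. Lemma~\ref{lem:empty}, applied to $h_1$ with $S$ and to $h_2$ with $\bar S$, now gives
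\[
h_1(\emptyset)+h_2(\emptyset)\le17\epsilon,\qquad h_1(\emptyset)\le10\epsilon,\qquad h_2(\emptyset)\le10\epsilon .
\]
For every $T$ we have $0\le h_1(T)\le h_1(T)+h_2(T)=h_1(\emptyset)+h_2(\emptyset)$. Hence $g-8.5\epsilon$ is $8.5\epsilon$-close to $f$. The same inequalities show that $-h_1(\emptyset)\le h_1(T)-h_1(\emptyset)\le h_2(\emptyset)$, so the additive function $g-g(\emptyset)$ is $10\epsilon$-close to $f-f(\emptyset)$.
\end{proof}

\subsection{A Sharper Bound on $K_s$}
\label{sub:sharper}

The idea from~\cite{FFT} of passing to intersections lets us use a tree of higher degree.

\begin{theorem}
$K_s\le 17/3$.
\end{theorem}

\begin{proof}
Let $R$ be a random set with all marginals at most $1/4$, and repeat the proof of Lemma~\ref{lem:split} for $R$ on the 5-regular tree. Equation~\eqref{eq:extinction} becomes $q=p(1-(1-q)^4)$ with $p\le1/4$. Again $q=0$, because $1-(1-q)^4<4q$ for $0<q\le1$. We now get five pairwise disjoint pieces, so in the proof of Lemma~\ref{lem:empty} inequality~\eqref{eq:three} becomes $5a\ge4h(\emptyset)-4\epsilon$. Together with~\eqref{eq:two} for $R$, this shows that every nonnegative weakly $\epsilon$-modular $h$ satisfies
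\begin{equation}
\label{eq:five}
3h(\emptyset)\le5\,\E h(R)+13\epsilon .
\end{equation}

Let $g$, $h$ and $S$ be as in Section~\ref{sub:strong}, and let $S'$ be an independent copy of $S$. By $\epsilon$-modularity, $\E h(S\cap S')+\E h(S\cup S')\le\epsilon$. Apply~\eqref{eq:five} to $h$ with $R=S\cap S'$, and to $T\mapsto h(\bar T)$ with $R=\overline{S\cup S'}$. Adding the two inequalities gives $3(h(\emptyset)+h(U))\le31\epsilon$. As in~\eqref{eq:range}, it follows that $0\le h\le\frac{34}{3}\epsilon$, so $g-\frac{17}{3}\epsilon$ is $\frac{17}{3}\epsilon$-close to $f$.
\end{proof}

\end{document}
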